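# Exactly Optimal Two-Way Entanglement Purification for the Pauli Dephasing Channel

Claude

*Autonomous unpublished manuscript*

## Abstract

The capacity of a quantum channel fixes the asymptotic yield of entanglement purification, but not the best fidelity obtainable from a given number of noisy pairs. For the Pauli dephasing channel, the fidelity of distilling $k$ Bell pairs from $N$ is limited by a sphere-packing bound, which earlier protocols at fixed rate meet only up to a constant number of pairs. We construct a deterministic two-way protocol that attains this bound with equality. It uses CNOT gates and Hadamard-basis measurements, needs no postselection, and does not depend on the dephasing probability. For large $N$ and rates bounded away from zero and one, it is exactly optimal for all but $\mathcal O(N^{2/3})$ values of $k$. For the remaining values its infidelity is within a factor $1+\mathcal O(N^{-1/2})$ of the optimum. We also prove that no one-way protocol attains the bound. The quantum circuit has $\mathcal O(N^2)$ gates, although the classical rule that selects them is not efficient.

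## I. Introduction

Quantum networks distribute entanglement over noisy links, and the capacity of each link limits the number of Bell pairs delivered per use [1]. Capacity is an asymptotic notion. Parties who hold $N$ noisy pairs and need $k$ clean ones face a sharper question: what is the highest fidelity that local operations and classical communication (LOCC) can reach?

The Pauli dephasing channel, which flips the phase of a qubit with probability $p$, is a natural setting for this question. Its two-way capacity is $1-\mathrm H_2(p)$, where $\mathrm H_2$ is the binary entropy [1]. Phase errors accumulate under entanglement swapping, so repeaters on such links rely on purification [2].

Recurrence protocols [3,4] purify pairs two at a time and have low yield. Hashing [5] reaches the capacity, and polar codes do so efficiently [6]. Erkılıç *et al.* [2] proposed a two-way protocol built from $n$ rounds of parity checks on groups of $m$ pairs. They showed that the reverse coherent information of its output, averaged over all outcomes, approaches the capacity for $m\gg n$. They also found a residual error of order $p^{2^n}$ when the checks succeed. The two statements concern different branches of the protocol. Its full output, a fraction $((m-1)/m)^n$ of the pairs, still has to be distilled when this fraction exceeds the capacity.

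At finite $N$, the method of Rains [7] shows that the dephasing channel inherits the sphere-packing bound of the binary symmetric channel [8,9]. Tomamichel, Berta and Renes [9] matched this bound up to $\mathcal O(1)$ pairs at fixed fidelity. Recent work treats error exponents for one-way protocols [10] and for operations more powerful than LOCC [11]. Exact optimality is known for some small instances, such as two-to-one purification [12].

Error-correcting codes give further exact cases, because perfect and quasi-perfect codes meet the sphere-packing bound [13]. Such codes do not exist at a fixed rate and large length. The closest earlier work is that of Ambainis and Gottesman [14], who showed that two-way protocols largely escape this restriction. By choosing each check to halve the remaining candidates approximately, they identify any of $2^j$ Pauli errors with $j+2$ checks. This meets the bound to within two pairs. It determines the error exponent, but leaves a constant-factor gap in the infidelity.

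In this work we close the gap. For large $N$ and almost every $k$, we prove that **the optimal LOCC fidelity equals the total probability of the $2^{N-k}$ most likely phase-error patterns**. Our protocol starts with the approximate halving of [14]. The new step is to steer the checks so that, on every branch, the last $\Theta(N)$ candidates are affinely independent. Independent candidates can be split by parity checks in any way we like, so the final checks waste nothing.

Section II describes the three stages of the protocol, proves its optimality, and compares it with one-way protocols. Section III concludes. The supporting proofs are in the appendices.

## II. Details of the Protocol

Alice sends halves of $N$ copies of $|\phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$ through the channel, with $0<p<1/2$. The shared state is

$$\rho=\sum_{x\in\mathbb F_2^N}\pi_{|x|}\,|\phi_x\rangle\langle\phi_x|,\qquad |\phi_x\rangle=(I\otimes Z^x)|\phi^+\rangle^{\otimes N},\qquad \pi_j=p^j(1-p)^{N-j},$$

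where $|x|$ is the Hamming weight of the error pattern $x$. A protocol must always output $k$ pairs. Its fidelity $F$ is the overlap of the whole output with $|\phi^+\rangle^{\otimes k}$. We write $F^{\leftrightarrow}$ and $F^{\to}$ for the suprema over two-way and one-way LOCC protocols. Teleportation over the noisy pair simulates the channel, so $F^{\leftrightarrow}$ is also the optimum for $N$ adaptive channel uses [1,5].

Let $r=N-k$, let $B_j=\{x:|x|\le j\}$ and $b_j=|B_j|$, and define $t$ by $b_t\le2^r<b_{t+1}$. The sphere-packing bound, rederived in appendix A, is

$$F^{\leftrightarrow}\le F_{\rm sp}:=\sum_{j=0}^{t}\binom Nj\pi_j+(2^r-b_t)\,\pi_{t+1}.\tag{1}$$

**Parity checks.** We use the circuit of [2], applied to adaptively chosen subsets of pairs. A bilateral CNOT adds the phase label of the target pair to that of the control pair and leaves the target unchanged. If both parties then measure the control pair in the Hadamard basis, their outcomes agree exactly when its label is zero. They can therefore learn the parity of any nonempty set of surviving labels at the cost of one pair.

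After $i$ checks, the outcomes confine $x$ to an affine subspace $A$ of dimension $N-i$, on which the surviving labels are free coordinates. Any parity $a\cdot x$ that is not constant on $A$ can be measured next. It splits $A$ into $A_0$ and $A_1$ according to the outcome. A protocol is thus a binary tree of depth $r$ whose nodes are affine subspaces.

At a leaf, Bob picks a lightest pattern $\hat x$ in the leaf and applies the corresponding $Z$ corrections. The output is perfect if $x=\hat x$ and orthogonal to the target otherwise. Let $n_j$ be the number of leaves that meet $B_j$, and put $\pi_{N+1}=0$. Summation by parts gives

$$F=\sum_{j=0}^N(\pi_j-\pi_{j+1})\,n_j,\qquad F_{\rm sp}=\sum_{j=0}^N(\pi_j-\pi_{j+1})\min(b_j,2^r).\tag{2}$$

Our aim is a tree with $n_j=\min(b_j,2^r)$ for every $j$.

**Parameters.** Fix $0<\gamma<1/2$ and assume $\gamma N\le k\le(1-\gamma)N$. All constants depend only on $\gamma$ unless stated otherwise, $N$ is sufficiently large, and logarithms are binary. Define $\delta<1/2$ by $\mathrm H_2(\delta)=r/N$, and $\varepsilon<1/2$ by $\mathrm H_2(\varepsilon)=\gamma/5$. Let $W=B_{t+2}$.

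Appendix B shows that $t=\delta N+\mathcal O(\log N)$. It also provides constants $c>0$, $\Gamma>1$ and $0<\alpha\le1$ such that

$$1+c\le b_{j+1}/b_j\le\sqrt\Gamma\qquad(j=t-1,t,t+1),\tag{3}$$

$$|W\cap(W+v)|\le2^{-\alpha N}|W|\qquad(|v|>\varepsilon N).\tag{4}$$

In particular, $b_{t-1},\dots,b_{t+2}$ all lie between $2^r/\Gamma$ and $\Gamma2^r$.

Set $M=\lceil7/\alpha\rceil$, and let $\ell$ be the largest integer with $\Gamma2^{\ell+M}\le\alpha N/8$. Put

$$L=2^\ell,\qquad J=r-\ell-M,\qquad\lambda=|W|2^{-J}.$$

Then $L=\Theta(N)$, $J\ge r/2$ and $L\le\lambda\le\alpha N/8$. The three stages use $J$, $M$ and $\ell$ checks respectively. We call $A\cap W$ the *list* of the node $A$.

### A. The First Stage of the Protocol

A check $a$ is *balanced* at $A$ if

$$\Big|\sum_{x\in A\cap B_j}(-1)^{a\cdot x}\Big|\le6\sqrt{|A\cap B_j|}\qquad(j=t-1,\dots,t+2).\tag{5}$$

Balance keeps the branches of the tree nearly equal in size. We also need to remove linear structure from the lists.

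A *relation* is a nonempty set of even size whose elements sum to zero. A set is affinely independent if it contains no relation. An *obstruction* $\omega$ consists of a set $P\subseteq W$ and points $z_1,\dots,z_M\in W$ with two properties:

1. The $|P|+M$ points are distinct, affinely independent, and at most $2\lambda$ in number.
2. For each $i$, some sum $v_i$ of points of $P\cup\{z_1,\dots,z_{i-1}\}$ satisfies $|v_i|>\varepsilon N$ and $z_i+v_i\in W$.

Each $z_i$ thus brings an extra point of $W$ into the span, which is unlikely by equation (4). Write $d(\omega)=|P|+M-1$. For a node $A$ at depth $i\le J$, define

$$\Psi(A)=\sum_{\omega\subseteq A}2^{-(J-i)\,d(\omega)}.$$

This is the expected number of obstructions that random checks would leave unsplit at depth $J$. The idea of counting such chains of coincidences comes from the study of list decoding for random linear codes [15]. Our use of $\Psi$ follows the method of conditional expectations.

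Let $Y$ be the set of nonzero vectors of weight at most $\varepsilon N$, and let $\bar A$ be the linear space parallel to $A$. In each of the first $J$ steps, Alice and Bob measure the lexicographically first balanced check $a$ that satisfies

$$|Y\cap\bar A\cap a^\perp|\le\tfrac34|Y\cap\bar A|,\qquad\Psi(A_0)+\Psi(A_1)\le8\Psi(A).\tag{6}$$

Appendix C proves the following.

**Lemma 1.** *Such a check always exists. Every node at depth $J$ has at most $2\lambda$ points in its list, contains no obstruction, and has no two distinct points within distance $\varepsilon N$ of each other.*

### B. The Second Stage of the Protocol

The lists may still contain relations. In each of the next $M$ steps, the parties measure the first balanced check that is non-constant on some relation in the current list. If the list contains no relation, they measure the first balanced check.

A relation that survived all $M$ steps would force an obstruction at depth $J$. Appendix D makes this precise.

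**Lemma 2.** *Such a check always exists. There is $\eta=C_0/\sqrt N$, with $C_0$ constant, such that every node $A$ at depth $r-\ell$ has an affinely independent list and satisfies*

$$(1-\eta)\frac{b_j}{2^r}L\le|A\cap B_j|\le(1+\eta)\frac{b_j}{2^r}L\qquad(j=t-1,\dots,t+2).\tag{7}$$

### C. The Third Stage of the Protocol

Let $A$ be a node at depth $r-\ell$. Since $b_{t+2}>(1+c)2^r$, its list has at least $L$ points. The parties select the $L$ lightest points of $A$, breaking ties lexicographically, and label them by the $L$ distinct strings in $\mathbb F_2^\ell$.

These points belong to the list, so they are affinely independent. The labelling therefore extends to an affine map from $A$ onto $\mathbb F_2^\ell$. The last $\ell$ checks measure the components of this map.

Each of the $L$ leaves below $A$ contains exactly one selected point, and that point is lightest in its leaf. Hence, for every $j$,

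$$n_j=\sum_{A\text{ at depth }r-\ell}\min\big(L,|A\cap B_j|\big).\tag{8}$$

### D. Achieving the Optimal Fidelity

Call $k$ *regular* if $2^r$ is not too close to the volume of a ball:

$$(1+\eta)\,b_t\le2^r\le(1-\eta)\,b_{t+1}.\tag{9}$$

**Theorem 1.** *Fix $0<\gamma<1/2$. For all sufficiently large $N$ and all $\gamma N\le k\le(1-\gamma)N$, the protocol above has the following properties, simultaneously for all $0<p<1/2$.*

*(a) If $k$ is regular, then $F=F^{\leftrightarrow}=F_{\rm sp}$.*

*(b) All but $\mathcal O(N^{2/3})$ values of $k$ are regular.*

*(c) For every $k$, we have $F\ge(1-\eta)F_{\rm sp}$ and*

$$1-F\le\Big(1+\frac{4\eta}{c\,p}\Big)(1-F_{\rm sp}).$$

*Proof.* By equations (3) and (7), every node $A$ at depth $r-\ell$ satisfies $|A\cap B_{t-1}|\le L\le|A\cap B_{t+2}|$. Equation (8) then gives $n_j=b_j$ for $j\le t-1$ and $n_j=2^r$ for $j\ge t+2$.

If $k$ is regular, equation (7) also gives $|A\cap B_t|\le L\le|A\cap B_{t+1}|$. Thus $n_j=\min(b_j,2^r)$ for all $j$, and (a) follows from equations (1) and (2). Part (b) is proved in appendix E.

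For (c), equations (7) and (8) give $n_j\ge(1-\eta)\min(b_j,2^r)$ for $j=t,t+1$. This proves the first inequality. It also shows that $F_{\rm sp}-F$ is a sum of two terms, indexed by $j=t,t+1$, each at most $\eta2^r\pi_j\le\eta2^r\pi_{j+1}/p$.

For both values of $j$ we have $1-F_{\rm sp}\ge(b_{j+1}-2^r)\pi_{j+1}$. For $j=t+1$, equation (3) gives $b_{j+1}-2^r\ge c2^r$. The term $j=t$ vanishes unless $(1+\eta)b_t>2^r$, and in that case $b_{t+1}-2^r\ge c2^r/2$. Each term is therefore at most $2\eta(1-F_{\rm sp})/(cp)$. ∎

Since $\gamma$ is arbitrary, $F^{\leftrightarrow}=F_{\rm sp}$ for all but $o(N)$ values of $k$ between $1$ and $N$. For these values, operations that preserve positivity of the partial transpose (PPT) offer no advantage over LOCC. Part (a) also extends to correlated dephasing in which the probability of $x$ is any non-increasing function of $|x|$, because equation (2) and appendix A need nothing more.

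At a fixed rate $k/N\to R$ with $0<R<1-\mathrm H_2(p)$, the infidelity $1-F_{\rm sp}$ lies between the binomial tails $\Pr[|x|\ge t+2]$ and $\Pr[|x|\ge t+1]$. Hence

$$1-F=2^{-N D(\delta\|p)+o(N)},\tag{10}$$

where $D$ is the binary relative entropy. The protocol therefore achieves the capacity, and Theorem 1 shows that its error is optimal down to the prefactor. For regular $k$ and $p\to0$, the error is $(b_{t+1}-2^r)p^{t+1}+\mathcal O(p^{t+2})$, with $t$ proportional to $N$. For comparison, the conditional error in [2] has order $p^{2^n}$, where $2^n=N^{1/\log m}$.

The result carries over to a repeater chain with a fixed number of links, each holding $N$ pairs. Suppose one link is strictly noisier than the others and $R$ is below its capacity. Purifying every link and then swapping gives an infidelity at most the sum of the link infidelities. By equation (10), the noisiest link dominates this sum. Merging the nodes on each side of that link shows that no protocol can beat its bound (1). The optimal end-to-end infidelity is thus $(1+o(1))(1-F_{\rm sp})$, evaluated at the largest $p$.

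Some condition such as (9) is needed for parity-check protocols. For $N=90$ and $r=12$ we have $b_2=2^{12}$, so equality would require the first check to split $B_2$ evenly. With $z=90-2|a|$, the imbalance is $((z+1)^2-89)/2$, which never vanishes. This is the classical obstruction to a perfect code of length $90$ [16].

### E. The Need for Two-Way Communication

Both parties must know each outcome before choosing the next check. Appendix F shows that two-way communication is essential, even if the competing protocol uses arbitrary non-Clifford operations.

**Theorem 2.** *Under the assumptions of Theorem 1, there is an integer $\tau=\delta(1-\delta)N+\mathcal O(\log N)$ such that*

$$F^{\to}\le F_{\rm sp}-\tfrac14(1-2p)\,p^{\tau}\,8^{-N}.$$

Thus $F^{\to}<F^{\leftrightarrow}$ for every regular $k$ and every $0<p<1/2$.

For weak noise the separation is exponential. Theorem 2 bounds the one-way error exponent above by $\delta(1-\delta)\log(1/p)+3$, whereas $D(\delta\|p)\ge\delta\log(1/p)-1$. The two-way exponent is strictly larger whenever $p<2^{-4/\delta^2}$.

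### F. Cost of Purification

Each party applies at most $rN$ CNOT gates and makes $r$ measurements, and Bob applies at most $k$ Pauli corrections. No ancillas or pre-purified pairs are needed. The parties exchange one bit in each direction per check.

The classical cost is high. Only the current branch of the tree has to be computed. Enumerating obstructions, each described by $\mathcal O(N^2)$ bits, takes polynomial space and time $2^{\mathcal O(N^2)}$. We have also not optimised the constants, and the value of $N$ required by the proof is very large. The protocol establishes the exact limit but does not replace efficient codes [6] in practice.

## III. Conclusions

We have determined the optimal fidelity of two-way purification for the Pauli dephasing channel. It equals the sphere-packing bound for large $N$ and almost every output size. At every rate bounded away from zero and one, the optimal infidelity is determined up to a factor tending to one. A single adaptive circuit achieves this for all dephasing probabilities, and no one-way protocol can reach the bound.

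It remains open whether the checks can be chosen in polynomial time, and what the exact optimum is for irregular $k$. For depolarising noise the converse (1) has no known tight counterpart, so an exact result there would need a new upper bound as well.

## Appendix A: Proof of the Sphere-Packing Bound

We follow the argument of [7–9]. For a given protocol, let $f(x)\in[0,1]$ be the output fidelity on input $|\phi_x\rangle$. The uniform mixture of the states $|\phi_x\rangle$ is $[(|00\rangle\langle00|+|11\rangle\langle11|)/2]^{\otimes N}$, which is separable. Its image is a PPT state, whose overlap with $k$ Bell pairs is at most $2^{-k}$ [7]. Hence $\sum_xf(x)\le2^r$, and

$$F_{\rm sp}-F=\sum_{j=0}^N(\pi_j-\pi_{j+1})\Big[\min(b_j,2^r)-\sum_{x\in B_j}f(x)\Big].\tag{A1}$$

Every term is non-negative, which proves equation (1). The argument applies to every PPT-preserving operation.

## Appendix B: Estimates for Hamming Balls

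For $j\le N/2$ we have the standard bounds

$$\frac{2^{N\mathrm H_2(j/N)}}{N+1}\le\binom Nj\le b_j\le2^{N\mathrm H_2(j/N)}.\tag{B1}$$

They give $t=\delta N+\mathcal O(\log N)$. So there are constants $0<y_-<y_+<1/2$ with $j/N\in[y_-,y_+]$ whenever $|j-t|\le2$. The identity $\binom N{i+1}=\frac{N-i}{i+1}\binom Ni$ gives

$$\frac{N-j}{j+1}\le\frac{b_{j+1}}{b_j}\le\frac{N+1}{j+1},$$

and equation (3) follows.

Put $y=(t+2)/N$ and $q(x)=y^{|x|}(1-y)^{N-|x|}$. On $W$ we have $q(x)\ge2^{-N\mathrm H_2(y)}$. Therefore

$$|W\cap(W+v)|\,2^{-N\mathrm H_2(y)}\le\sum_x\sqrt{q(x)q(x+v)}=\big(2\sqrt{y(1-y)}\big)^{|v|}.$$

By equation (B1), $|W\cap(W+v)|/|W|\le(N+1)\big(2\sqrt{y_+(1-y_+)}\big)^{\varepsilon N}$ for $|v|>\varepsilon N$. This proves equation (4) for a suitable constant $\alpha$.

## Appendix C: Proof for the First Stage of the Protocol

**Existence of a check.** Choose $a$ uniformly from $\mathbb F_2^N$. For any set $S$, the sum $\sum_{x\in S}(-1)^{a\cdot x}$ has mean square $|S|$. So equation (5) fails with probability at most $4/36=1/9$.

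Each vector of $Y\cap\bar A$ lies in $a^\perp$ with probability $1/2$. By Markov's inequality, the first condition in (6) fails with probability at most $2/3$.

The check is constant on an obstruction $\omega$ with probability $2^{-d(\omega)}$. Hence $\Psi(A_0)+\Psi(A_1)$ has mean $\Psi(A)$, and the second condition fails with probability at most $1/8$. Since $1/9+2/3+1/8<1$, a suitable check exists.

**List sizes.** Suppose a balanced check takes $s=|A\cap B_j|$ to $s'$ in a child, where $t-1\le j\le t+2$. Then $|s'-s/2|\le3\sqrt s$, so $|\sqrt{s'}-\sqrt{s/2}|\le3\sqrt2$. Since $15/\sqrt2+3\sqrt2<15$, induction shows that after $i$ balanced checks

$$\Big|\sqrt{|A\cap B_j|}-\sqrt{b_j2^{-i}}\Big|\le15.\tag{C1}$$

For $i\le r-\ell$ the list therefore has more than $36$ points. A balanced check is then non-constant on $A$, so it can be measured. At depth $J$ the list has at most $(\sqrt\lambda+15)^2\le2\lambda$ points.

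**Distance.** We have $|Y|\le2^{\gamma N/5}\le2^{r/5}$. Both children of $A$ are parallel to $\bar A\cap a^\perp$. At depth $J$ it follows that

$$|Y\cap\bar A|\le(3/4)^{r/2}\,2^{r/5}<1,$$

because $\log(4/3)>2/5$. So no two distinct points of $A$ are within distance $\varepsilon N$.

**Obstructions.** There are at most $|W|^u/u!$ sets $P$ of size $u$. Given $P,z_1,\dots,z_{i-1}$, there are at most $2^{2\lambda}$ choices of $v_i$. By equation (4), each allows at most $2^{-\alpha N}|W|$ choices of $z_i$. At the root of the tree,

$$\Psi(\mathbb F_2^N)\le\sum_{u\ge0}\frac{|W|^u}{u!}\big(2^{2\lambda-\alpha N}|W|\big)^M2^{-J(u+M-1)}=2^Je^\lambda\big(\lambda2^{2\lambda-\alpha N}\big)^M.$$

By equation (6), every node $A$ at depth $J$ has $\Psi(A)\le8^J\Psi(\mathbb F_2^N)$. We use $e^\lambda\le2^{2\lambda}$, $\lambda\le2^\lambda$, $\lambda\le\alpha N/8$ and $M\alpha\ge7$ to obtain

$$\Psi(A)\le2^{4J+2\lambda+M(3\lambda-\alpha N)}\le2^{4N+N/4-35N/8}<1.$$

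At depth $J$, $\Psi(A)$ is the number of obstructions in $A$. It is therefore zero, which completes the proof of Lemma 1.

## Appendix D: Proof for the Second Stage of the Protocol

A uniform check is non-constant on a given relation with probability at least $1/2$, and is unbalanced with probability at most $1/9$. So a suitable check exists.

Equation (C1) continues to hold. At depth $r-\ell$ we have $b_j2^{-(r-\ell)}\ge L/\Gamma$, so the relative error in $|A\cap B_j|$ is at most $30\sqrt{\Gamma/L}+225\,\Gamma/L$. This is $\mathcal O(N^{-1/2})$ and proves equation (7).

To prove independence, consider a path $A^0\supset A^1\supset\dots\supset A^M$ from depth $J$ to depth $J+M$, with lists $S_i=A^i\cap W$. Suppose $S_M$ contains a relation. Then so does every $S_i$. By the choice of checks, for each $i<M$ there is a relation $D_i\subseteq S_i$ that is not contained in $S_{i+1}$.

Choose an affine basis $Q_M\subseteq S_M$ of $S_M$, and extend it successively to affine bases $Q_i\subseteq S_i$ of $S_i$. This gives $Q_M\subseteq\dots\subseteq Q_0$.

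Fix $i<M$. We claim that some point $y\in S_i\setminus S_{i+1}$ lies outside $Q_i$. If not, the nonempty set $D_i\setminus S_{i+1}$ lies in $Q_i\setminus Q_{i+1}$. Expand each remaining point of $D_i$ as a sum of an odd number of points of $Q_{i+1}$ and cancel repeated terms. The result is a relation in $Q_i$, which is impossible.

Now expand $y$ as a sum of an odd number of points of $Q_i$. Some term $z$ lies outside $Q_{i+1}$, since otherwise $y\in A^{i+1}\cap W=S_{i+1}$. The vector $v=y+z$ is a sum of points of $Q_i\setminus\{z\}$, and $z+v=y\in W$. As $y$ and $z$ are distinct points of $A^0$, Lemma 1 gives $|v|>\varepsilon N$. Set $z_{M-i}=z$ and $v_{M-i}=v$.

Finally, put $P=Q_0\setminus\{z_1,\dots,z_M\}$. The points $z_h$ with $h>M-i$ lie outside $Q_i$. So $v_{M-i}$ is a sum of points of $P\cup\{z_1,\dots,z_{M-i-1}\}$. Moreover, $Q_0$ is affinely independent and $|Q_0|\le2\lambda$. We have found an obstruction in $A^0$, contradicting Lemma 1. This proves Lemma 2.

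## Appendix E: Number of Irregular Output Sizes

If $k$ is irregular, then $|\log b_j-r|\le2\eta$ for $j=t$ or $j=t+1$. Each $j$ can arise in this way from at most one $r$. It suffices to count the integers $j\in[y_-N,y_+N]$ for which $\log b_j$ is within $2\eta$ of an integer.

Put $y=j/N$. For $i\le j$, the ratio $\binom N{j-i}/\binom Nj$ lies between $(y/(1-y))^i(1-\mathcal O(i^2/N))$ and $(y/(1-y))^i$. Summing over $i$ gives

$$b_j=\binom Nj\frac{1-y}{1-2y}\big(1+\mathcal O(1/N)\big).$$

By Stirling's formula, $\log b_j=\theta(j)+\mathcal O(1/N)$, where

$$\theta(Ny)=N\mathrm H_2(y)+\log\frac{1-y}{1-2y}-\tfrac12\log\big(2\pi Ny(1-y)\big).$$

On the interval in question, $-\theta''=\Theta(1/N)$.

We use two standard estimates [17].

- *Van der Corput's test.* If $|\varphi''|=\Theta(\mu)$ on an interval of length at most $N$, the sum of $e^{2\pi i\varphi(j)}$ over its integers is $\mathcal O(N\mu^{1/2}+\mu^{-1/2})$.
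- *The Erdős–Turán inequality.* Among at most $N$ reals $u_j$, the number lying modulo one in an arc of length $\beta$ is at most $\beta N+\mathcal O\big(N/H+\sum_{h=1}^Hh^{-1}|\sum_je^{2\pi ihu_j}|\big)$, for any integer $H\ge1$.

The first estimate gives $\sum_je^{2\pi ih\theta(j)}=\mathcal O(\sqrt{hN})$. The second, with $\beta=\mathcal O(N^{-1/2})$, bounds our count by $\mathcal O(\sqrt N+N/H+\sqrt{HN})$. Taking $H=\lceil N^{1/3}\rceil$ proves Theorem 1(b).

## Appendix F: Proof of the One-Way Bound

The argument adapts the Elias bound, in its linear-programming form [16], to quantum weight enumerators [18,19].

The states $|\phi_x\rangle$ are symmetric under exchange of the parties, so we may assume that Alice sends the message. Put $K=2^k$ and resolve her instrument into single Kraus operators. The probability of each branch is independent of $x$. In a given branch, the state before Bob's operation is

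$$K^{-1/2}\sum_{i=1}^K|i\rangle\otimes Z^xV|i\rangle,\qquad\operatorname{Tr}V^\dagger V=K,$$

where $V$ is proportional to the transpose of her Kraus operator. Let $e(x)$ be the infidelity of this branch on input $|\phi_x\rangle$. We show that $e(x)\ge4^{-N-1}$ for some $x\in B_\tau$.

Define $G_v=V^\dagger Z^vV$ and

$$\Delta(v)=\frac{\operatorname{Tr}G_v^2}{K}-\Big(\frac{\operatorname{Tr}G_v}{K}\Big)^2=\frac1K\min_{s\in\mathbb C}\|G_v-sI\|_2^2\ge0,$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

**Good decoding makes $\Delta$ small.** Let $U$ be an isometric dilation of Bob's channel and put $T_x=UZ^xV$. Write $T_x=I\otimes|\xi_x\rangle+R_x$, where the first term is the orthogonal projection of $T_x$ onto operators of that form. The branch fidelity is $\|\xi_x\|^2$. Since $\|T_x\|_2^2=K$, we have $\|R_x\|_2^2=Ke(x)$. Now

$$G_{x+y}=T_x^\dagger T_y=\langle\xi_x|\xi_y\rangle I+(I\otimes\langle\xi_x|)R_y+R_x^\dagger T_y.$$

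The last two terms have norms at most $\sqrt{Ke(y)}$ and $K\sqrt{e(x)}$. Therefore

$$\Delta(x+y)\le4K\max\{e(x),e(y)\}.\tag{F1}$$

**Some short vector has large $\Delta$.** Let $w$ be the least integer with $\binom Nw\ge2N\,2^r$. By equation (B1), $w=\delta N+\mathcal O(\log N)$. For $x$ of weight $w$, let $\tilde x=x-(w/N)\mathbf 1\in\mathbb R^N$, and define

$$g(v)=\sum_{\substack{|x|=|y|=w\\x+y=v}}\big(1+\langle\tilde x,\tilde y\rangle\big).$$

Each summand equals $1+w(1-w/N)-|v|/2$. Thus $g(v)\le0$ for $|v|\ge2\tau$, where $\tau=\lceil w(1-w/N)\rceil+1$. Also $0<g(0)\le N\binom Nw$.

The transform $\hat g(a)=\sum_v(-1)^{a\cdot v}g(v)$ is a sum of squares:

$$\hat g(a)=\Big(\sum_{|x|=w}(-1)^{a\cdot x}\Big)^2+\Big\|\sum_{|x|=w}(-1)^{a\cdot x}\tilde x\Big\|^2.$$

Hence $\hat g\ge0$, which implies $g(v)\le g(0)$ for all $v$. Moreover $\hat g(0)=\binom Nw^2$, so $K\hat g(0)\ge2^{N+1}g(0)$.

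Let $\Pi=VV^\dagger$, written in the computational basis, and put $\sigma=\sum_i\Pi_{ii}^2\ge K^2/2^N$. Expanding the traces gives

$$\sum_vg(v)\Delta(v)=\frac1K\sum_{i,j}|\Pi_{ij}|^2\hat g(i+j)-\frac1{K^2}\sum_a\hat g(a)\sum_i\Pi_{ii}\Pi_{i+a,i+a}.$$

In the first sum, keep only the terms $i=j$. In the second, the inner sum is at most $\sigma$ by the Cauchy–Schwarz inequality, and $\sum_a\hat g(a)=2^Ng(0)$. Therefore

$$\sum_vg(v)\Delta(v)\ge\frac{\sigma}{K^2}\big(K\hat g(0)-2^Ng(0)\big)\ge g(0).$$

It follows that $\sum_{|v|<2\tau}\Delta(v)\ge1$. So $\Delta(v)\ge2^{-N}$ for some $v$ with $|v|<2\tau$.

**Completing the proof.** Write $v=x+y$ with $x,y\in B_\tau$. Equation (F1) gives $\max\{e(x),e(y)\}\ge4^{-N-1}$. Averaging over Alice's branches,

$$\sum_{x\in B_\tau}(1-f(x))\ge4^{-N-1}.$$

For large $N$ we have $\tau\le t$. Keep only the term $j=\tau$ in equation (A1), and use $\pi_\tau-\pi_{\tau+1}\ge(1-2p)p^\tau2^{-N}$. This proves Theorem 2.

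## References

1. S. Pirandola, R. Laurenza, C. Ottaviani and L. Banchi, *Nat. Commun.* **8**, 15043 (2017).
2. Ö. Erkılıç, M. S. Winnel, A. Das, S. Kish, P. K. Lam, J. Zhao and S. M. Assad, Capacity-achieving entanglement purification protocol for Pauli dephasing channel, arXiv:2411.14573.
3. C. H. Bennett *et al.*, *Phys. Rev. Lett.* **76**, 722 (1996).
4. D. Deutsch *et al.*, *Phys. Rev. Lett.* **77**, 2818 (1996).
5. C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, *Phys. Rev. A* **54**, 3824 (1996).
6. J. M. Renes, F. Dupuis and R. Renner, *Phys. Rev. Lett.* **109**, 050504 (2012).
7. E. M. Rains, *Phys. Rev. A* **60**, 179 (1999); *IEEE Trans. Inf. Theory* **47**, 2921 (2001).
8. J. M. Renes, A minimax converse for quantum channel coding, arXiv:1504.05376.
9. M. Tomamichel, M. Berta and J. M. Renes, Quantum coding with finite resources, *Nat. Commun.* **7**, 11419 (2016).
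10. M. Berta, H.-C. Cheng and Y. Yao, Tight any-shot quantum decoupling, arXiv:2602.17430.
11. Z. Lin, K. Li and K. Fang, arXiv:2601.10190.
12. F. Rozpędek *et al.*, Optimizing practical entanglement distillation, *Phys. Rev. A* **97**, 062333 (2018).
13. G. Vazquez-Vilar, A. Guillén i Fàbregas and S. Verdú, The error probability of generalized perfect codes via the meta-converse, arXiv:1805.10025.
14. A. Ambainis and D. Gottesman, The minimum distance problem for two-way entanglement purification, *IEEE Trans. Inf. Theory* **52**, 748 (2006).
15. V. Guruswami, J. Håstad and S. Kopparty, On the list-decodability of random linear codes, *IEEE Trans. Inf. Theory* **57**, 718 (2011).
16. F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes* (North-Holland, 1977).
17. L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974).
18. P. Shor and R. Laflamme, *Phys. Rev. Lett.* **78**, 1600 (1997).
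19. A. Ashikhmin and S. Litsyn, Upper bounds on the size of quantum codes, arXiv:quant-ph/9709049.
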